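\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{^{\mathsf T}}
\begin{document}

\title{The \emph{a priori} measure of the $\lambda$-model\\ is local and needs no fine tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Friedan's $\lambda$-model, spacetime field theory is to be produced by a diffusion whose ultraviolet cutoff $L$ slides downwards as the diffusion runs. That diffusion has been solved only formally, with $L$ held fixed. Here it is solved with $L$ sliding, nonperturbatively and uniformly in the volume. The fields can be the metric, gauge fields and scalars, weakly coupled near a flat spacetime of ten dimensions or of four. The drift can contain vacuum energy and mass terms as large as those made by loops at the cutoff, with coefficients of either sign. The resulting measure forgets its initial fluctuations. It is local: lowering $L$ only renormalizes the large distance fields linearly, up to power corrections. It is natural: massless fields stay massless without tuning. Its tree diagrams are those of the equilibrium field theory, up to exponentially small errors. For $\phi^4$, the mass is exactly unrenormalized at every coupling. The price is that the measure differs from the equilibrium measure at one loop.
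\end{abstract}

The main claim of Friedan's talks \cite{talks} and of his long paper \cite{long} is that the \emph{a priori} measure of the $\lambda$-model is a field theory at distances larger than $L$, local in spacetime and independent of its starting point. The argument there is formal. The talks also suggest that a theory built downwards in distance might explain a small cosmological constant. The later account \cite{pragmatic} repeats the formal argument and leaves naturalness as a question. I know of no subsequent construction. This paper gives one, for bosonic fields near flat spacetime, and answers that question.

At fixed cutoff the diffusion is the stochastic quantization of Parisi and Wu \cite{PW}. Processes that add fluctuations from large distances to small are also known: the Polchinski dynamics \cite{BBD} and the Wilson--It\^o diffusions \cite{BCG}. Their drift is found by solving backwards from short distance data. The drift here is given in advance. I borrow the scale by scale treatment of parabolic equations from \cite{BKL}, covariance estimates by martingale representation from \cite{CKNP,GL}, and the maximum principle for the response from work on the Allen--Cahn equation (see \cite{PY} and its references). The freezing of long waves has an analogue in stochastic inflation \cite{Star}.

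\subsection*{The need to let the cutoff slide}

The diffusion equation of \cite{talks} is
\begin{equation}\label{FP}
\partial_t\,\dif\rho=\nabla_i\left(Tg^{ij}\nabla_j+\beta^i\right)\dif\rho ,\qquad t=-L^2 .
\end{equation}
It acts on the manifold $M(L)$ of wave modes with $L^2p^2\lesssim K$, where $K$ is a large number. Below, $T$ stands for $g_s^2$ and the modes have their continuum normalization. In \cite{talks} the solution is taken to be the equilibrium measure $\me^{-a/T}\mathrm{dvol}$ on $M(L)$, where $\beta$ is the gradient of $a$. It is also argued that integrating out short waves recovers the measure at larger $L$.

For a fixed action these two statements conflict. Take $\beta=-\Delta\phi+m^2\phi+g\phi^3$. To first order in $g$, the equilibrium mass is given by the usual tadpole,
\begin{equation}\label{tadpole}
m^2+3gT\int_{L^2p^2\le K}\frac{\dif^dp}{(2\pi)^d}\,\frac1{p^2+m^2}.
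\end{equation}
It depends on $L$. So the equilibrium measure at one cutoff is not a marginal of the equilibrium measure at another, even after rescaling the field.

The cause is simple. A mode of momentum $p$ needs a time $p^{-2}$ to relax, while the time that remains is $L^2$. Modes with $Lp\ll1$ are frozen. Equation (\ref{FP}) has to be solved with the cutoff moving.

\subsection*{The diffusion}

Spacetime is a flat torus of side $R$ and dimension $d\ge3$. Write $|x|$ for the distance from $0$ on the torus. The field $u(x)$, with finitely many real components, is the deviation from the flat background. Its $\beta$-function is
\[
\beta(u)=-\Delta u+\mathcal N(u),
\]
where $\mathcal N$ is analytic in $u$ and finitely many of its derivatives, with no constant or linear part. The inverse metric on the fields is $\sigma(u)\sigma(u)\tr\delta(x-y)$, with $\sigma$ analytic and $\sigma(0)=1$. The Ricci and Yang--Mills flows have this form in DeTurck gauge \cite{DeT}.

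Fix $K\ge1$ and a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,K]$ and to $0$ on $[2K,\infty)$. Put $s=-t$ and $P_s=\chi(-s\Delta)$. Let $M(\ell)$ be the space of fields whose modes have $\ell^2p^2\le2K$. The Langevin form of (\ref{FP}) is
\begin{equation}\label{langevin}
\dif u=\Delta u\,\dif t+P_s\left[-\left(\mathcal N(u)+\mathcal Q_s(u)\right)\dif t+\sqrt{2T}\,\sigma(u)\,\dif W\right],
\end{equation}
where $W$ is a cylindrical Brownian motion. The local function $\mathcal Q_s$ holds the It\^o terms and any quantum corrections to $\beta$. This is a finite dimensional diffusion.

Start it from $u=0$ at $s=L_0^2$ and run it down to $s=L^2$. Call the result $u_L$. Its law is the \emph{a priori} measure. I take $1\le L<L_0\le\sqrt K R$, with $L_0/L$ a power of $2$. When $L_0=\sqrt KR$, the space $M(L_0)$ contains only the flat backgrounds.

\subsection*{Weak coupling}

Choose $\nu\in\{0,1,2\}$ so that every monomial of $\mathcal N$, with $n$ fields and $j$ derivatives, has
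\[
j+\nu(n-1)\ge2 .
\]
Gravity, moduli and abelian gauge fields have $\nu=0$. Non-abelian gauge fields and quartic potentials need $\nu=1$. Every $\mathcal N$ is allowed when $\nu=2$. Assume
\[
d\ge2+2\nu .
\]
This covers every $\mathcal N$ in ten dimensions. It covers gravity with gauge fields and Higgs scalars in four.

Define the size $\epsilon_s$ of the free fluctuations and the dimensionless coupling $\delta_s^2$ by
\[
\epsilon_s=\sqrt T\,s^{(2-d)/4},\qquad \delta_s^2=s^{\nu/2}\epsilon_s .
\]
Put $\delta=\delta_{L^2}$, so that $\delta_s\le\delta$ throughout the diffusion. Collect the field and its derivatives in $U=(s^{j/2}\nabla^ju)_j$, and write $f_s(U)=-s(\mathcal N+\mathcal Q_s)$.

The fields have to stay in one coordinate patch. So I \emph{clip} the coefficients: in $f_s$ and $\sigma$, replace $U$ by $r_s\pi(U/r_s)$, where $r_s=\epsilon_s/\delta_s$. Here $\pi$ is smooth, is the identity on the unit ball, takes values in the ball of radius $2$, and has bounded derivatives. The clipping will turn out almost never to act. The proofs use only the following bounds on the clipped coefficients, for some constant $A$:
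\begin{equation}\label{H}
\begin{gathered}
|f_s|\le A\epsilon_s,\qquad |Df_s|\le A\delta_s,\qquad |D^2f_s|\le A\delta_s/\epsilon_s,\\
|D^j(\sigma-1)|\le A\delta_s\epsilon_s^{-j}\quad(j=0,1,2).
\end{gathered}
\end{equation}

To check them, note that a monomial of $s\mathcal N$ is bounded by a constant times $s^{\nu(n-1)/2}|U|^n$. Hence $|D^j(s\mathcal N)|\le Cs^{\nu/2}|U|^{2-j}$ for $j\le2$ when $s^{\nu/2}|U|$ is small. Now use $|U|\le2r_s$ and $s^{\nu/2}r_s=\delta_s$. For $\sigma$, use $\epsilon_s\le\delta_s^2$.

Any smooth $\mathcal Q_s$ that respects (\ref{H}) is allowed. Two examples matter:
\begin{itemize}
\item $Ts^{-d/2}$ times a smooth function of $u$, which is the size of the It\^o terms and of the vacuum energy at the cutoff;
\item $Ts^{\nu-d/2}$ times a matrix acting on $u$, which is the mass term of (\ref{tadpole}).
\end{itemize}
Their signs and numerical coefficients are arbitrary.

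\subsection*{What the diffusion produces}

Put $\eta=\delta$ in the marginal case $d=2+2\nu$, and $\eta=0$ when $d>2+2\nu$. Let $\mathcal G(x)$ be the Green function of $-\Delta$ on $\mathbb R^d$, and let
\[
c_\chi=2\int_0^\infty\me^{-2v}\chi(v)^2\dif v,\qquad 1-\me^{-2K}\le c_\chi\le1 .
\]
Write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $[u]=\sup_x\|u(x)\|_8$. Constants $C,c>0$ depend on $d,\chi,A$, the number of components and the number of derivatives. They never depend on $T,L,L_0$ or $R$.

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose $\delta\le c$. Let $e$ be any constant covector.}

\emph{(a) The probability that the clipping ever acts, anywhere, is at most $C(R/L)^d\me^{-c/\delta^2}$.}

\emph{(b) Starting from $u'\in M(L_0)$, independent of the noise, instead of from $0$ changes $u_L$ by at most $C(L_0/L)^{C\eta}[u']$ in the norm $[\,\cdot\,]$.}

\emph{(c) There are invertible matrices $Z_r$, for $r=L,2L,\dots,L_0$, with $Z_L=1$ and}
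\begin{equation}\label{Zflow}
|(Z_{2r}-Z_r)\tr e|\le C\left(\eta+\delta(L/r)^{1/8}\right)|Z_r\tr e| ,
\end{equation}
\emph{such that, for $r\le|x|<2r$,}
\begin{equation}\label{prop}
\Cov\big(e\cdot u_L(0),e\cdot u_L(x)\big)=c_\chi T\,|Z_r\tr e|^2\,\mathcal G(x)\left[1+O\left(\eta+(L/r)^{1/8}+r/L_0\right)\right].
\end{equation}

\emph{(d) Let $L_1$ be any of these scales $r$. There is an invertible matrix $Y$ such that the remainder $\mathcal R=u_L-Yu_{L_1}$ obeys, for all $x\neq0$,}
\begin{equation}\label{local}
\left|\Cov\big(e\cdot\mathcal R(0),e\cdot\mathcal R(x)\big)\right|\le CT\,|Y\tr e|^2\,|x|^{2-d}\,(L_1/|x|)^{1/4}.
\end{equation}

Part (b) removes the dependence on the starting scale. A diffusion begun earlier arrives at $L_0$ with $[u']\le C\sqrt T L_0^{1-d/2}$, so its effect on $u_L$ vanishes as a power of $L_0$.

Part (c) is naturalness. When $d>2+2\nu$, the $Z_r$ converge to a matrix $1+O(\delta)$ and the propagator is exactly massless. In the marginal case it lies between constant multiples of the powers $|x|^{2-d\pm C\delta}$. The mean of $u_L$ is a constant of order $\epsilon_{L^2}$, which only shifts the flat background. So the vacuum energy does not curve spacetime at large distance, and no field acquires a mass. By contrast, (\ref{tadpole}) gives the equilibrium theory a correlation length of order $L/\delta^2$. The range of distances over which (a) is effective is exponentially longer than that.

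Part (d) is spacetime locality. At distances much larger than $L_1$ the remainder is negligible against (\ref{prop}), even in the marginal case. All that the fluctuations between $L_1$ and $L$ do there is to renormalize the field by $Y$ and shift its mean.

\subsection*{One step downwards}

Pass to the renormalized couplings of \cite{talks}, $\lambda=\me^{s\Delta}u$. Equation (\ref{langevin}) becomes
\begin{equation}\label{lam}
\dif\lambda=H_s*\left[f_s(U)\,\frac{\dif t}{s}+\sqrt{2T}\,\sigma(U)\,\dif W\right],\qquad U=G_s*\lambda .
\end{equation}
The kernel $H_s$ has symbol $\me^{-sp^2}\chi(sp^2)$. The components of $G_s$ have symbols $(i\sqrt s\,p)^{\otimes j}\me^{sp^2}\chi(sp^2/2)$. In this form the equation makes sense for any bounded $\lambda$.

Define
\[
k_\ell(x)=\ell^{-d}(1+|x|/\ell)^{-d-2}.
\]
A symbol $h(\ell p)$, with $h$ smooth and compactly supported, has a kernel bounded by $Ck_\ell$ and a gradient bounded by $Ck_\ell/\ell$. This holds on the torus for $\ell\le\sqrt KR$, by summing over images. For $\ell'\le\ell$,
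\begin{equation}\label{k}
\begin{gathered}
k_{\ell'}*k_\ell\le Ck_\ell,\qquad k_\ell^2*k_\ell^2\le C\ell^{-d}k_\ell^2,\\
\ell^2k_\ell(x)\le C|x|^{2-d}\min(\ell/|x|,\,|x|/\ell).
\end{gathered}
\end{equation}
The last bound is immediate. For the convolutions, if $|x|\le\ell$ or $|y|\le|x|/2$ then $k_\ell(x-y)\le Ck_\ell(x)$. Otherwise $k_{\ell'}(y)\le Ck_\ell(x)$. In each case, integrate the other factor.

Let $\ell_n=2^nL$, with $\ell_N=L_0$. Write $k_n,\epsilon_n,\delta_n$ for the values at $\ell_n$. Let $S_n$ be the random map that carries $\lambda$ from $\ell_{n+1}$ down to $\ell_n$. Different steps use independent noise. Write the derivative of $S_n$ as $1+J_n$. The operator $J_n$ has a kernel $J_n(\lambda;x,z)$, and its range lies in $M(\ell_n)$. For inputs independent of the noise of the step,
\begin{align}
\|S_n\lambda(x)-\lambda(x)\|_8&\le C\epsilon_n,\label{s1}\\
\|J_n(\lambda;x,z)\|_8&\le C\delta_nk_n(x-z),\label{s2}\\
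[S_n\lambda-S_n\lambda']&\le(1+C\delta_n)[\lambda-\lambda'],\label{s3}\\
\|J_n(\lambda;x,z)-J_n(\lambda';x,z)\|_4&\le C\delta_n\epsilon_n^{-1}[\lambda-\lambda']\,k_n(x-z).\label{s4}
\end{align}
The first two hold also conditionally on $\lambda$. All four hold for part of a step.

The proofs use Minkowski's inequality for the drift and the Burkholder inequality $\|\iint X\,\dif W\|_q^2\le C_q\iint\|X\|_q^2$ for the noise. Over one step the noise has size $\sqrt T(\ell_n^2\,\ell_n^{-d})^{1/2}=\epsilon_n$. With (\ref{H}), this gives (\ref{s1}).

During the step, $J$ starts from zero and obeys
\[
\dif J(\cdot,z)=H_s*\left[\Big(Df_s\,\frac{\dif t}{s}+\sqrt{2T}\,D\sigma\,\dif W\Big)\big(G_s(\cdot-z)+G_s*J(\cdot,z)\big)\right].
\]
Let $X$ be the supremum of $\|J(x,z)\|_8/k_n(x-z)$ over $x$, $z$ and the step. It is finite, because the equation is finite dimensional with bounded coefficients. By (\ref{H}) and (\ref{k}), $X\le C\delta_n(1+X)$. This proves (\ref{s2}). Integrating (\ref{s2}) along the segment from $\lambda'$ to $\lambda$ proves (\ref{s3}).

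The difference in (\ref{s4}) obeys the same linear equation, with a source made from $Df_s(U)-Df_s(U')$ and $D\sigma(U)-D\sigma(U')$. By (\ref{H}), (\ref{s2}), (\ref{s3}) and H\"older's inequality, the source contributes at most the right side of (\ref{s4}). The linear term is absorbed as before.

Since $\prod_n(1+C\delta_n)\le C(L_0/L)^{C\eta}$, iterating (\ref{s3}) proves part (b).

Call a random field \emph{typical} at step $n$ if it is independent of the noise below $\ell_n$ and has $[\lambda]\le C_0\epsilon_n$. Since $\epsilon_{n+1}\le2^{-1/2}\epsilon_n$, (\ref{s1}) lets us fix $C_0$ so that each step carries typical fields to typical fields. The diffusion started from $0$ is then typical at every step.

\subsection*{Large fields are rare}

For $s\ge\ell_n^2$, the value $\lambda_s(y)$ is the sum of a drift bounded by $C\epsilon_n$ and a continuous martingale with quadratic variation at most $C\epsilon_n^2$. The exponential martingale inequality gives
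\[
\E\exp\left(c\,\lambda^*(y)^2/\epsilon_n^2\right)\le C,\qquad \lambda^*(y)=\sup_{s\ge\ell_n^2}|\lambda_s(y)| .
\]
Throughout step $n$, and throughout a cube of side $\ell_n$ centered at $x_0$, we have $|U|\le C(k_n*\lambda^*)(x_0)$. By Jensen's inequality this average has the same Gaussian tail as $\lambda^*$. So $|U|$ exceeds $r_s$ there with probability at most $C\me^{-c/\delta^2}$. There are at most $C(R/\ell_n)^d$ cubes. Summing over $n$ proves part (a).

\subsection*{The response to a long wave}

Write $e\cdot u_L(0)=F(\lambda)$, a linear function of the final $\lambda$. Its expected value, given the field at $\ell_n$, is
\[
\Psi_n(\lambda)=\E\,F(S_0\cdots S_{n-1}\lambda).
\]
Let $\varphi_n$ be the kernel with symbol $\chi(\ell_n^2p^2/2)$. It acts as the identity on $M(\ell_n)$. Define the covectors
\[
B_n(\lambda;z)=D\Psi_n(\lambda)\,\varphi_n(\cdot-z),\qquad a_n=D\Psi_n(0)\,1 .
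\]
Then $D\Psi_n(\lambda)v=\int B_n(\lambda;z)v(z)\,\dif z$ for $v\in M(\ell_n)$. The covector $a_n$ is the response to a constant field. It is linear in $e$, and $a_0=e$. Define $Z_{\ell_n}$ by $a_n=Z_{\ell_n}\tr e$. Taking suprema over $z$ and over typical $\lambda$, put
\[
\alpha_n=\sup\frac{\|B_n(\lambda;z)\|_2}{k_n(z)},\qquad
\rho_n=\sup\frac{\|B_n(\lambda;z)-a_n\varphi_n(z)\|_2}{k_n(z)} .
\]
Clearly $\alpha_n\le C|a_n|+\rho_n$. I claim that, with $\mu=|e|$,
\begin{align}
\rho_n&\le C\,2^{-n/4}\mu+C\sum_{0\le j<n}\delta_j\,2^{-(n-j)/4}\alpha_j,\label{r1}\\
|a_{n+1}-a_n|&\le C\delta\,2^{-n/4}\mu+C\sum_{0\le j\le n}\delta_j\,2^{-(n-j)/4}\alpha_j .\label{r2}
\end{align}

Run the diffusion from $\ell_n$ twice with the same noise, once from a typical $\lambda$ and once from $0$. Call the solutions $\lambda_j$ and $\tilde\lambda_j$, and the corresponding operators $J_j$ and $\tilde J_j$. Let $v_n=v=\varphi_n(\cdot-z)$ and $v_j=(1+J_j)v_{j+1}$. Telescope the product of the one step derivatives, and in the $j$th term average over the noise below $\ell_j$. Two telescopings give
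\begin{align}
D\Psi_n(\lambda)v-D\Psi_n(0)v&=\sum_{j<n}\E\left[D\Psi_j(\tilde\lambda_j)(J_j-\tilde J_j)v_{j+1}\,\middle|\,\lambda\right],\label{t1}\\
D\Psi_n(0)w&=F(w)+\sum_{j<n}\E\left[D\Psi_j(\tilde\lambda_j)\tilde J_jw\right].\label{t2}
\end{align}
We use the second with $w=v-v(0)$. The sum of the two left sides is then $B_n(\lambda;z)-a_n\varphi_n(z)$.

Consider (\ref{t1}). By (\ref{s2}), (\ref{s3}) and (\ref{k}),
\[
\|v_j(y)\|_4\le C(1+C\delta)^{n-j}k_n(y-z),\qquad [\lambda_j-\tilde\lambda_j]\le C(1+C\delta)^{n-j}\epsilon_n .
\]
Also $\epsilon_n/\epsilon_j\le2^{-(n-j)/2}$. For small $\delta$, (\ref{s4}) therefore gives
\[
\|(J_j-\tilde J_j)v_{j+1}(y)\|_2\le C\delta_j\,2^{-(n-j)/4}k_n(y-z).
\]
This field lies in $M(\ell_j)$, so $D\Psi_j$ acts on it through $B_j(\tilde\lambda_j;y)$. The field $\tilde\lambda_j$ is typical and is independent of $\lambda$. By the conditional Cauchy--Schwarz inequality and (\ref{k}), the $j$th term of (\ref{t1}) has $L^2$ norm at most
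\begin{equation}\label{jth}
C\delta_j\,2^{-(n-j)/4}\alpha_j\,k_n(z).
\end{equation}

For (\ref{t2}), we need
\[
\int k_j(y)|w(y)|\,\dif y\le C\,2^{-(n-j)}k_n(z).
\]
On $|y|\le\ell_n$ this follows from $|w(y)|\le C|y|k_n(z)/\ell_n$. On $|y|>\ell_n$ it follows from $k_j(y)\le C4^{-(n-j)}k_n(y)$ and (\ref{k}). So $|F(w)|\le C2^{-n}|e|k_n(z)$, and by (\ref{s2}) the $j$th term of (\ref{t2}) is also bounded by (\ref{jth}). This proves (\ref{r1}).

For (\ref{r2}), write
\[
a_{n+1}-a_n=\E\int\big(B_n(S_n0;z)-B_n(0;z)\big)\dif z+\E\big[D\Psi_n(S_n0)\,J_n1\big].
\]
The first term is bounded by integrating (\ref{t1}) and (\ref{jth}) over $z$. The second is at most $C\delta_n\alpha_n$.

\subsection*{The response cannot die quickly}

The inequalities (\ref{r1}) and (\ref{r2}) have a short memory. Define
\[
\omega_n=\Gamma\,2^{-n/4}\mu+\sum_{0\le j<n}2^{-(n-j)/4}\alpha_j ,
\qquad\text{so that}\qquad \omega_{n+1}=2^{-1/4}(\omega_n+\alpha_n).
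\]
By (\ref{r1}), $\alpha_n\le C|a_n|+C(\Gamma^{-1}+\delta)\omega_n$. Fix $\Gamma$ large. For small $\delta$,
\[
\omega_{n+1}\le2^{-1/6}\omega_n+C|a_n|,\qquad |a_{n+1}-a_n|\le C\delta\,(|a_n|+\omega_n).
\]
Fix $\Gamma'\ge3\Gamma$ so large that $2^{-1/6}+C/\Gamma'\le2^{-1/8}$. Then take $\delta$ small again. At each step there are two possibilities.

\begin{enumerate}
\item[(i)] $\omega_n\le\Gamma'|a_n|$. Then $\alpha_n\le C|a_n|$, the ratio $|a_{n+1}|/|a_n|$ lies between $2^{-1/8}$ and $2^{1/8}$, and $\omega_{n+1}\le2^{-1/8}\Gamma'|a_n|$. So (i) holds again at $n+1$.
\item[(ii)] $\omega_n>\Gamma'|a_n|$. Then $\alpha_n\le C\omega_n$ and $\omega_{n+1}\le2^{-1/8}\omega_n$.
\end{enumerate}

For $e\ne0$ we have $\omega_0=\Gamma|a_0|$, so (i) holds at every step. In particular $a_n\ne0$, and $Z_r$ is invertible. Insert $\alpha_j\le C2^{(n-j)/8}|a_n|$ and $|e|\le2^{n/8}|a_n|$ into (\ref{r1}) and (\ref{r2}). When $d>2+2\nu$, use also $\delta_j\le2^{-j/4}\delta$. The results are (\ref{Zflow}) and
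\begin{equation}\label{theta}
\rho_n+\delta_n\alpha_n\le C\theta_n|a_n|,\qquad\theta_n=\eta+2^{-n/8}.
\end{equation}

\subsection*{No mass is generated}

Define $\Psi_s$ in the same way at every time $s$. Then $\Psi_s(\lambda_s)$ is a martingale, and It\^o's formula gives
\begin{equation}\label{mart}
\begin{gathered}
e\cdot u_L(0)-\E\,e\cdot u_L(0)=\iint\xi_s(z)\cdot\dif W(s,z),\\
\xi_s(z)=\sqrt{2T}\,\big(D\Psi_s(\lambda_s)H_s(\cdot-z)\big)\,\sigma(U_s(z)).
\end{gathered}
\end{equation}
For $s$ in step $n$, $D\Psi_s(\lambda_s)v$ is the conditional expectation of $D\Psi_n(\lambda_n)(1+J)v$, where $J$ belongs to the rest of the step. The field $H_s(\cdot-z)$ lies in $M(\ell_n)$. Using the conditional form of (\ref{s2}), and $|\sigma-1|\le A\delta_n$,
\begin{equation}\label{xi}
\|\xi_s(z)-\sqrt{2T}\,a_nH_s(z)\|_2\le C\sqrt T\,(\rho_n+\delta_n\alpha_n)\,k_n(z).
\end{equation}
The same holds, translated, for the field at $x$. The It\^o isometry and (\ref{theta}) give for the covariance
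\[
2T\sum_n|a_n|^2\int_{\ell_n^2}^{\ell_{n+1}^2}(H_s*H_s)(x)\,\dif s+O\Big(T\sum_n\theta_n|a_n|^2\ell_n^2k_n(x)\Big).
\]
Let $r=\ell_{n'}\le|x|<2r$, and put $i=|n-n'|$. By (\ref{k}), $\ell_n^2k_n(x)\le C2^{-i}|x|^{2-d}$. By (i) and (\ref{Zflow}),
\begin{equation}\label{slow}
\theta_n|a_n|+|a_n-a_{n'}|\le C\,2^{i/3}\theta_{n'}|a_{n'}|,\qquad |a_n|\le2^{i/8}|a_{n'}|.
\end{equation}
So every $|a_n|^2$ can be replaced by $|a_{n'}|^2$, at the total cost $O(T\theta_{n'}|a_{n'}|^2|x|^{2-d})$.

On $\mathbb R^d$, the integral $2\int_0^\infty H_s*H_s\,\dif s$ has symbol $c_\chi/p^2$, so it equals $c_\chi\mathcal G$. Leaving out $s<L^2$ changes it by $O(L|x|^{1-d})$. Leaving out $s>L_0^2$ and summing over images change it by $O(L_0^{2-d})$. This proves (\ref{prop}), and completes part (c).

The same estimates identify the field itself. Let $\Phi=\sqrt{2T}\int H_s*\dif W$ be the free solution of (\ref{lam}). For a test function with $|h|\le k_r$, (\ref{xi}) and (\ref{slow}) bound the variance of $\int h\,e\cdot(u_L-Z_r\Phi)$ by
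\[
CT\theta_{n'}^2|a_{n'}|^2\sum_n2^{2i/3}\ell_n^2\max(\ell_n,r)^{-d}\le CT\theta_{n'}^2|a_{n'}|^2r^{2-d}.
\]
When $d>2+2\nu$, $\theta_{n'}\to0$. The large distance limit of the \emph{a priori} measure is then exactly a massless free field theory.

\subsection*{Spacetime locality}

Renumber the steps so that $\ell_0=L_1$. The steps from $L_1$ down to $L$ now have negative indices. Let $\Psi_n'$ belong to $e\cdot u_L(0)$, and let $\Psi_n''$ belong to $e'\cdot u_{L_1}(0)$. Both responses at the starting scale $L_0$ are invertible linear functions of the covector. Choose $e'=Y\tr e$ so that they are equal. This defines $Y$, and $Y$ is invertible.

For $n\ge0$ put $\Psi_n=\Psi_n'-\Psi_n''$, and define $a_n,\alpha_n,\rho_n$ from it. Write $\hat a$ for the response of $\Psi_0'$, and put $\mu=|\hat a|+|e'|$. Subtract the identities (\ref{t1}) and (\ref{t2}) for $\Psi''$ from those for $\Psi'$. The terms with $j\ge0$ combine into the terms for $\Psi$. The terms with $j<0$ involve only $\Psi'$, for which (i) gives $\alpha_j'\le C2^{|j|/8}|\hat a|$. They contribute at most $C\delta2^{-n/4}\mu$. The terms $F(w)$ contribute at most $C2^{-n}\mu$. So (\ref{r1}) and (\ref{r2}) hold for $\Psi$, with new constants, and so does the alternative between (i) and (ii).

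Take $e\neq0$, so that $\omega_n>0$. If (i) held at any step, it would persist up to $L_0$, and the response there would be nonzero. But that response vanishes by the choice of $Y$. So (ii) holds at every step.

At $n=0$, (ii) says $|\hat a-e'|<\mu/3$, which implies $\mu\le3|e'|$. Iterating (ii) gives
\[
\alpha_n\le C\,2^{-n/8}|e'| .
\]
The same bound holds for $\alpha_n'$ when $n<0$, where only $u_L$ contributes to the martingale integrand of $\mathcal R$. Apply (\ref{mart}) and (\ref{xi}) to $e\cdot\mathcal R$. Its covariance is at most
\[
CT|e'|^2\sum_n2^{-n/4}\ell_n^2k_n(x).
\]
By (\ref{k}) this is bounded as in (\ref{local}). Theorem 1 is proved.

\subsection*{The tree diagrams are those of equilibrium}

The interactions of the equilibrium theory survive at leading order. Take $R=L_0=\infty$, drop $\mathcal Q_s$ and the clipping, and expand (\ref{langevin}) in powers of $T$. At order $T^{n-1}$, the connected $n$-point function is a sum of tree diagrams. Setting $P_s=1$ gives the diagrams of the stationary diffusion. When $\beta$ is a gradient, those sum to the Feynman trees of the action $a$ \cite{PW}.

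\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that every sum $p$ of a proper nonempty subset of the $n$ external momenta has $0<L^2p^2\le K/2$. Then each tree diagram equals its stationary value times a number between $1-4^n\me^{-K/4n}$ and $1$.}
\medskip

A tree has $n-1$ noise vertices, each with two outgoing lines, and at most $n-2$ drift vertices, each with one. A line of momentum $p$, running from time $s$ down to $s'$, carries the factor $\chi(sp^2)\me^{-(s-s')p^2}$. The vertex factors do not involve the cutoff. The differences between the vertex times and $L^2$ range over a cone of dimension $V\le2n-3$.

Let $\mathcal E=\sum(s-s')p^2$, summed over the lines. It is positive and homogeneous of degree one on the cone. Under the normalized weight $\me^{-\mathcal E}$ it therefore has the gamma distribution of order $V$. The number in the theorem is the mean of the product of the $\chi$'s under this weight.

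That product differs from $1$ only if some line starts at a time $s$ with $sp^2>K$. Then $(s-L^2)p^2>K/2$. Cut the diagram at any time between $L^2$ and $s$, and take the connected piece above the cut that contains the start of this line. At most $n$ lines leave the piece, since each leads to a different external leg. Up to sign, $p$ is the sum of some of their momenta. So their squared momenta add up to at least $p^2/n$. Integrating over the time of the cut gives $\mathcal E>K/2n$. The probability of this is at most
\[
\me^{-K/4n}\,\E\,\me^{\mathcal E/2}=2^V\me^{-K/4n},
\]
which proves the theorem.

\subsection*{A scalar field at every coupling}

Naturalness does not depend on weak coupling or on clipping. Consider the scalar field of (\ref{tadpole}), with $m\ge0$ and any $g>0$. Use a heat kernel cutoff, which preserves positivity:
\[
\dif\phi=(\Delta\phi-m^2\phi-g\phi^3)\,\dif t+\sqrt{2T}\,\me^{s\Delta/K}\dif W .
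\]
Now $L_0$ can be arbitrarily large on a fixed torus. Subtracting the smooth free solution leaves a parabolic equation with a dissipative cubic term, which has global solutions. Let $p_\tau$ be the kernel of $\me^{\tau\Delta}$ on $\mathbb R^d$, and define
\begin{gather*}
I[\zeta](x)=2T\int_{L^2}^\infty\zeta_s^2\,\me^{-2m^2(s-L^2)}\,p_{2(s-L^2)+2s/K}(x)\,\dif s,\\
\zeta_s=\exp\Big(-3gbT\int_{L^2}^s\tau^{1-d/2}\dif\tau\Big),\qquad b=\frac{2(K/2)^{d/2-1}}{(d-2)(4\pi)^{d/2}} .
\end{gather*}
The free propagator is $I[1]$.

\medskip\noindent\textbf{Theorem 3.} \emph{For $d\ge3$, the field $\phi_L$ has a limit as $L_0\to\infty$, the same for all continuous initial fields. Every limit point, as $R\to\infty$, of its two point function lies between $I[\zeta]$ and $I[1]$. Its exponential decay rate is therefore the free one, $m/\sqrt{1+1/K}$, for every $g$ and $L$.}
\medskip

The difference $w$ of two solutions with the same noise obeys
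\[
\partial_tw=\Delta w-m^2w-g(\phi^2+\phi\phi'+\phi'^2)w,\qquad \phi^2+\phi\phi'+\phi'^2\ge w^2/4 .
\]
Comparison with $\dot y=-gy^3/4$ gives $|w|^2\le2/(g(L_0^2-L^2))$, for all initial fields and all $R$. This proves the first statement. It also allows us to start from $0$, take $R\to\infty$ first, and take $L_0\to\infty$ afterwards.

The Clark--Ocone formula \cite{Nualart} represents $\phi_L(x)-\E\phi_L(x)$ as in (\ref{mart}). The integrand is the derivative of $\phi_L(x)$ with respect to the noise at $(s,z)$, conditioned on the noise up to that time. By the Feynman--Kac formula the derivative is
\[
\sqrt{2T}\,\me^{-m^2(s-L^2)}\,\E^{\gamma}\!\left[\me^{-\mathcal A(\gamma)}\,p_{s/K}(\gamma_s-z)\right],\qquad
\mathcal A(\gamma)=3g\int_{L^2}^s\phi_\tau(\gamma_\tau)^2\dif\tau .
\]
Here $\gamma$ is a Brownian path with generator $\Delta$ and $\gamma_{L^2}=x$, and the heat kernel is periodic until $R\to\infty$. The derivative lies between $0$ and its free value. By symmetry $\E\phi=0$. So the two point function is at most the free one. In particular, in the limit, $\E\phi_\tau(y)^2\le bT\tau^{1-d/2}$.

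For the lower bound, fix two paths $\gamma,\gamma'$, and let $\E_s$ be the conditional expectation. Jensen's inequality, used twice, gives
\[
\E\left[\E_s\me^{-\mathcal A(\gamma)}\;\E_s\me^{-\mathcal A(\gamma')}\right]\ge\me^{-\E\mathcal A(\gamma)-\E\mathcal A(\gamma')}\ge\zeta_s^2 .
\]
The It\^o isometry now gives $I[\zeta]$.

Finally, $\ln\zeta_s=o(s)$. For every $m'>m$, $I[\zeta]$ is thus bounded below by a constant times the free propagator of mass $m'$. The decay rate of $I[1]$ is found by minimizing $2m^2s+x^2/(8(1+1/K)s)$ over $s$. This proves the theorem.

When $m=0$, the two point function is comparable to $|x|^{2-d}$ for $d>4$. For $d=4$ it is at least a constant times $|x|^{-2-12gbT}$. The quadratic divergence of (\ref{tadpole}) has become, at worst, an anomalous exponent. A mass term of order $s^{1-d/2}$ is present at scale $s$, but it acts only for a time of order $s$.

\subsection*{What is left open}

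The \emph{a priori} diffusion has now been constructed, and it is local and natural. The identification of its measure with the equilibrium field theory holds for tree diagrams. It fails at one loop, as Theorem 3 and (\ref{tadpole}) show. That failure is the reason no tuning is needed.

I have taken the diffusion equation (\ref{FP}) from \cite{talks} and have not derived it from the two dimensional functional integral. Fermions are not included. The cutoff is defined by the flat background, so it is not generally covariant. The threshold for $\delta$ depends on $K$ and has not been estimated. Theorem 1 removes the initial fluctuations but not the choice of flat background. Only the scalar model is shown to forget every initial field.

The main open question is whether the interacting measure is reflection positive for some admissible correction $\mathcal Q_s$. If it is, the $\lambda$-model gives a quantum mechanics with massless fields and no cosmological constant. If it is not, the naturalness proved here is bought with unitarity.

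\end{document}
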